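\documentclass[a4paper,12pt]{scrartcl}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\setkomafont{disposition}{\normalfont\bfseries}
\setlist[enumerate,1]{label=(\alph*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{deph}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\Top}{\mathsf{Top}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\op}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Hit}{\operatorname{Hit}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}

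\title{Semirings, valuations, hyperspace:\\
Change of scalars on Top and the support as the only quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fritz, Perrone and Rezagholi proved that the support is a morphism of monads on $\Top$, from the monad $V$ of continuous valuations to the Hoare hyperspace monad $H$. We strengthen this theorem in two directions. First, we attach to every topological semiring $R$ a strong monad $M_R$ on $\Top$, commutative if $R$ is, and we determine all morphisms between these monads. Both $V$ and $H$ are instances, which answers a question of those authors, and the support is the change of scalars along $[0,\infty]\to\{0,1\}$. Second, we show that a morphism from $V$ to an arbitrary nontrivial monad on $\Top$ is either an embedding, or the support followed by an embedding. Thus $H$ is the only proper nontrivial quotient of $V$. The same alternative holds for $\tau$-smooth probability measures and nonempty closed sets, with the first case restricted to completely regular spaces. This restriction is optimal.
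\end{abstract}

\tableofcontents

\section{Introduction}

A probability measure says how likely an event is, while its support only says whether the event can happen. Fritz, Perrone and Rezagholi~\cite{FPR} made this passage from probability to possibility into a theorem about three monads on $\Top$: the monad $V$ of continuous valuations, its submonad $P$ of $\tau$-smooth Borel probability measures, and the Hoare hyperspace monad $H$. Their main result is that $\supp:V\to H$, and hence $\supp:P\to H$, is a morphism of commutative monads. They build $V$ and $H$ by parallel double dualizations, and leave open whether a general construction covers both~\cite[Section~1 and Appendix~B]{FPR}.

Two questions arise. Of which general family of morphisms is the support a member? And are there other ways of discarding information from a valuation or a measure that respect the monad structure? This paper addresses both.

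For the first, we construct for every topological semiring $R$ a strong monad $M_R$ on $\Top$, commutative whenever $R$ is. The Sierpi\'nski space $S$ gives $H$, and $[0,\infty]$ gives $V$. For any two topological semirings $R$ and $Q$ we obtain a bijection
\[
 \{\text{monad morphisms }M_R\to M_Q\}\;\cong\;
 \{\text{continuous homomorphisms }R\to M_Q1\},
\]
where $M_Q1=Q$ if the space $Q$ is a continuous lattice (Theorem~\ref{scalars}). The theorem of~\cite{FPR} is the case of the homomorphism $\sgn:[0,\infty]\to S$. The obvious candidate for $M_RX$, the space of linear functionals on $R$-valued functions, is not functorial in $R$ (Example~\ref{naive}). We dualize instead into all $R$-modules carried by continuous lattices at once.

For the second, let $T$ be any monad on $\Top$ such that some $TX$ has two distinct points. No strength or separation property is assumed. We prove that every morphism $V\to T$ is either a topological embedding at every space, or the support followed by a morphism $H\to T$ which is an embedding at every space (Theorem~\ref{main}). So a morphism that confuses a single pair of valuations, or loses a single open set of a single space $VX$, remembers at most the support. For $P$ the same holds with the monad $H_+$ of nonempty closed sets in place of $H$, and with ``every completely regular space'' in the first alternative. The factorization through $H_+$ exists even though not every nonempty closed set is the support of a probability measure.

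Section~\ref{secdual} sets up a form of double dualization that needs no exponential objects. Section~\ref{secsemi} applies it to semirings. Section~\ref{secsupp} classifies the morphisms out of $V$ and $P$, and can be read independently of the two before it. Earlier work is discussed at the start of each section. Two auxiliary results are proven in the appendices.

\paragraph*{Conventions.}
Every space carries its specialization preorder $\le$, for which continuous maps are monotone. We write $1$ and $2=\{0,1\}$ for discrete spaces, and $S=\{0<1\}$ for the Sierpi\'nski space. The space $[0,\infty]$ has the upper topology.

We describe a monad $T$ by its unit $\eta$ and the Kleisli extensions $k^\dagger:TX\to TY$ of continuous maps $k:X\to TY$, and we write $f_*$ for $Tf$. A morphism of monads is a family of continuous maps $\alpha_X$ with
\begin{equation}\label{morph}
 \alpha_X\circ\eta=\eta,\qquad
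 \alpha_Y\circ k^\dagger=(\alpha_Y\circ k)^\dagger\circ\alpha_X .
\end{equation}
Submonads carry the subspace topologies.

As in~\cite{FPR}, $HX$ is the set of closed subsets of $X$, with subbasic open sets $\Hit(U)=\{C: C\cap U\ne\varnothing\}$ and unit $\sigma(x)=\cl\{x\}$. The space $VX$ consists of the strict, modular, Scott-continuous maps $\nu:\op(X)\to[0,\infty]$, with subbasic open sets $\{\nu:\nu(U)>r\}$ and unit $x\mapsto\delta_x$. Kleisli extension is given by closures of unions for $H$ and by integration for $V$. The closed set $\supp\nu$ meets an open set $U$ if and only if $\nu(U)>0$.

\section{Double dualization monads on $\Top$}\label{secdual}

Dualizing into a whole category of spaces at once is the idea behind codensity monads. Reggio~\cite{Reggio} used finite modules in this way to obtain semiring-valued measures on Boolean spaces. Lenke, Wittrock, Milius and Urbat~\cite{LWMU} give codensity presentations of many monads, among them $H$, and Shirazi~\cite{Shirazi} studies the commutativity of codensity monads of probability measures. Another uniform approach to powerspaces is through the observationally-induced algebras of Schr\"oder and Simpson, which start from a single prototype algebra; see~\cite{BKS}.

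We use a Scott-continuous variant of the codensity monad in which all dualizing spaces are continuous lattices. Their role is to make the strength jointly continuous on all of $\Top$.

\subsection{Continuous lattices and step functions}

Continuous lattices always carry the Scott topology, and $\ll$ is the way-below relation. We use the following standard facts~\cite[Chapters~I and~II]{CLD}. The sets $\{a:b\ll a\}$ are open. A map between continuous lattices is continuous if and only if it preserves directed joins. Finite products and retracts in $\Top$ of continuous lattices are continuous lattices. For every space $X$ and continuous lattice $A$, the set $A^X$ of continuous maps is closed under all pointwise joins. If $F$ is a finite $T_0$ space, then $A^F$ is a retract of a finite power of $A$, and hence a continuous lattice in the topology of pointwise convergence.

\begin{lemma}\label{step}
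Let $A$ be a continuous lattice. Every $f\in A^{X\times Y}$ is a directed join of maps $g\circ(p\times q)$, where $p:X\to F$, $q:Y\to G$ and $g:F\times G\to A$ are continuous and $F,G$ are finite $T_0$ spaces. In particular, every element of $A^X$ is a directed join of maps that factor through finite $T_0$ spaces.
\end{lemma}

\begin{proof}
Consider the maps below $f$ which have a constant value on an open rectangle and the value $\bot$ elsewhere. Their join is $f$, because $a\ll f(x,y)$ implies $a\ll f$ on an open rectangle around $(x,y)$. A join of $n$ such maps has the stated form with $F=G=S^n$.
\end{proof}

\subsection{Monad structure}

\begin{deph}[Double dual]
A \emph{dualizing category} is an essentially small category $\K$ with a faithful functor to $\Top$, suppressed in the notation, whose values are continuous lattices. For a space $X$, an element $t\in D_\K X$ is a family of maps
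\[
 \pair{t}{-}_A:A^X\longrightarrow A\qquad(A\in\K)
\]
with the following two properties.
\begin{enumerate}
\item \emph{Scott continuity:} each $\pair{t}{-}_A$ preserves directed joins.
\item \emph{Naturality:} $\varphi(\pair{t}{f}_A)=\pair{t}{\varphi\circ f}_B$ for every $\varphi:A\to B$ in $\K$.
\end{enumerate}
We give $D_\K X$ the initial topology of the maps $\pair{-}{f}_A$.
\end{deph}

For $x\in X$, $t\in D_\K X$ and continuous $k:X\to D_\K Y$, put
\begin{equation}\label{kleisli}
 \pair{\eta(x)}{f}\coloneqq f(x),\qquad
 \pair{k^\dagger t}{f}\coloneqq\pair{t}{x\mapsto\pair{k(x)}{f}}.
\end{equation}

\begin{prop}\label{monad}
These formulas make $D_\K$ into a monad on $\Top$. Every functor $\K'\to\K$ that commutes with the functors to $\Top$ induces a morphism of monads $D_\K\to D_{\K'}$, by restriction of families.
\end{prop}

\begin{proof}
The map $x\mapsto\pair{k(x)}{f}$ is continuous, so \eqref{kleisli} makes sense. Scott continuity and naturality of $k^\dagger t$ follow by applying the same properties first to the $k(x)$ and then to $t$. Both $\eta$ and $k^\dagger$ are continuous by the choice of topology. The laws $\eta^\dagger=\id$ and $k^\dagger\circ\eta=k$ are immediate, and both $l^\dagger k^\dagger t$ and $(l^\dagger\circ k)^\dagger t$ pair with $f$ to give
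\[
 \pair{t}{x\mapsto\pair{k(x)}{y\mapsto\pair{l(y)}{f}}}.
\]
Restriction is continuous, and it respects \eqref{kleisli} because these formulas involve one object of $\K$ at a time.
\end{proof}

We have $\pair{p_*t}{g}=\pair{t}{g\circ p}$. By Lemma~\ref{step}, an element of $D_\K X$ is therefore determined by its pushforwards to finite $T_0$ spaces.

\subsection{Products}

For $x\in X$ let $i_x:Y\to X\times Y$ be the map $y\mapsto(x,y)$.

\begin{prop}\label{strength}
The maps $s:X\times D_\K Y\to D_\K(X\times Y)$ given by $s(x,t)=(i_x)_*t$ form a strength. It restricts to every submonad, and every morphism between submonads of double duals preserves it.
\end{prop}

\begin{proof}
For continuity, we must show that $(x,t)\mapsto\pair{t}{f(x,-)}$ is continuous for every $f\in A^{X\times Y}$. Joins of continuous maps into $A$ are continuous, so by Lemma~\ref{step} we may take $f=g\circ(p\times q)$. Our map then factors through
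\[
 F\times D_\K Y\longrightarrow A,\qquad (i,t)\longmapsto\pair{t}{g(i,q(-))}.
\]
This is monotone in $i$ and continuous in $t$, hence jointly continuous, since every upper set of $F$ is open.

The remaining assertions can be checked at a fixed $x$, where $s$ is a pushforward. They then follow from functoriality, and from the naturality of the unit, of the multiplication and of morphisms of monads.
\end{proof}

\begin{prop}\label{fubini}
Suppose that for every $A\in\K$ and every finite $T_0$ space $G$, the space $A^G$ underlies an object of $\K$ such that $\pair{u}{-}_A:A^G\to A$ is a morphism for all $u\in D_\K G$. Then $D_\K$ and its submonads are commutative.
\end{prop}

\begin{proof}
Commutativity means that, for $t\in D_\K X$, $u\in D_\K Y$ and $f\in A^{X\times Y}$,
\[
 \pair{t}{x\mapsto\pair{u}{f(x,-)}}=\pair{u}{y\mapsto\pair{t}{f(-,y)}}.
\]
Both sides preserve directed joins in $f$, so we may take $f=g\circ(p\times q)$. Define $\hat g:X\to A^G$ by $\hat g(x)=g(p(x),-)$. By naturality of $t$ with respect to $\pair{q_*u}{-}_A$, the left side is $\pair{q_*u}{\pair{t}{\hat g}_{A^G}}_A$. Evaluation at $j\in G$ is the morphism $\pair{\eta(j)}{-}_A$, so that $\pair{t}{\hat g}(j)=\pair{t}{g(p(-),j)}$. Substituting gives the right side.
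\end{proof}

\subsection{Saturated submonads}

\begin{deph}[Saturation]
A submonad $N\subseteq D_\K$ is \emph{saturated} if $t\in D_\K X$ belongs to $NX$ whenever $p_*t\in NF$ for all continuous maps $p$ from $X$ to finite $T_0$ spaces $F$.
\end{deph}

A saturated submonad is determined by its values on finite spaces, and intersections of saturated submonads are saturated. Hence every family $E$ of subsets $EX\subseteq D_\K X$ lies in a smallest saturated submonad, which we say it \emph{generates}.

\begin{lemma}\label{generate}
Let $N\subseteq D_\K$ be generated by $E$, and let $\alpha,\beta:N\to D_{\K'}$ be morphisms of monads.
\begin{enumerate}
\item If $\alpha$ maps $E$ into a saturated submonad $N'$, then it maps $N$ into $N'$.
\item If $\alpha$ and $\beta$ agree on $E$, then $\alpha=\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{morph}, the preimage of $N'$ and the equalizer of $\alpha$ and $\beta$ are submonads of $N$. It suffices to see that they are saturated. Suppose that all pushforwards $p_*t$ to finite $T_0$ spaces lie in one of them. Then $t\in NX$, since $N$ is saturated. In the first case $p_*\alpha(t)=\alpha(p_*t)$ always lies in $N'$, so $\alpha(t)\in N'X$. In the second case $\alpha(t)$ and $\beta(t)$ have the same pushforwards to finite $T_0$ spaces, so they are equal.
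\end{proof}

\section{The monad $M_R$ of a topological semiring}\label{secsemi}

On sets, every semiring has its monad of finite linear combinations, and the semiring is recovered as the value at $1$; see Coumans and Jacobs~\cite{CJ}. Our treatment of $M_R1$ follows this well-known pattern. Goubault-Larrecq and Jia~\cite{GJR} define $R$-valuations as Scott-continuous linear functionals on $R$-valued functions. They obtain a strong monad on dcpos, inside which the finite linear combinations generate a commutative submonad. We likewise pass to a generated submonad, but we work on all of $\Top$ and with more dualizing objects.

\subsection{Construction}

Semirings have a unit and an absorbing zero, and need not be commutative. Modules are left semimodules. In a topological semiring or module all operations are jointly continuous. Let $R$ be a topological semiring, put $\lambda=\max(|R|,\aleph_0)$, and choose a cardinal $\kappa\ge2^\lambda$.

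\begin{deph}[The monad of a semiring]
A \emph{test module} is a topological $R$-module whose underlying space is a continuous lattice. Let $\K_R$ be the category of test modules with at most $\kappa$ elements and continuous linear maps, and put $D_R=D_{\K_R}$. Each $D_RX$ is an $R$-module under the pointwise operations, and we call its elements $\sum_{i=1}^n r_i\eta(x_i)$, for $n\ge0$, \emph{simple}. The monad $M_R$ is the saturated submonad of $D_R$ generated by the simple elements.
\end{deph}

Up to canonical isomorphism, $M_R$ does not depend on $\kappa$ (Proposition~\ref{kappa}). When several semirings occur together we use a common $\kappa$.

Each $M_RX$ is a submodule of $D_RX$. Indeed, viewing $t$ as a map on $1=\{\bullet\}$ and $(t,u)$ as a map on $2$, we have
\begin{equation}\label{sum}
 rt=t^\dagger(r\eta(\bullet)),\qquad t+u=(t,u)^\dagger(\eta(0)+\eta(1)).
\end{equation}
The projections and the addition $A\times A\to A$ are linear, and so is the map from the zero module to $A$. Naturality therefore gives, for all $t\in D_RX$,
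\begin{equation}\label{additive}
 \pair{t}{f+g}=\pair{t}{f}+\pair{t}{g},\qquad\pair{t}{0}=0.
\end{equation}

\begin{thm}
For every topological semiring $R$, the monad $M_R$ is strong. It is commutative if $R$ is.
\end{thm}

\begin{proof}
The strength is that of Proposition~\ref{strength}. If $R$ is commutative, then $a\mapsto ra$ is linear, so $\pair{t}{rf}=r\pair{t}{f}$. Together with \eqref{additive}, this verifies the hypothesis of Proposition~\ref{fubini} for the pointwise module structure on $A^G$.
\end{proof}

\subsection{The monads $H$ and $V$}

We begin with a class of semirings that contains $S$. The resulting monads consist of possibility measures; for related monads on compacta, see~\cite{Radul}.

\begin{prop}\label{quantale}
Let $R$ be a topological semiring whose underlying space is a continuous lattice and whose addition is the join. Then $M_R=D_R$, and the formula $m(U)=\pair{t}{\one_U}_R$ identifies $M_RX$ with the space of join-preserving maps $m:\op(X)\to R$ under pointwise convergence. In particular, $M_S\cong H$.
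\end{prop}

\begin{proof}
In a test module $A$ we have $a+a=a$ and $0=0a\le1a=a$. As addition is monotone, it is the join. Consequently the maps $\pair{t}{-}_A$ and the continuous linear maps preserve all joins, and so does scalar multiplication in each variable. In particular $m$ preserves joins. Every $f\in A^X$ can be written as $\bigvee_i\one_{U_i}a_i$, and naturality with respect to the maps $r\mapsto ra_i$ gives
\begin{equation}\label{sugeno}
 \pair{t}{f}_A=\bigvee_i m(U_i)\,a_i .
\end{equation}
Hence $t$ is determined by $m$, and depends continuously on it.

Conversely, let $m$ preserve joins, and suppose that $\one_Ua\le\bigvee_i\one_{U_i}a_i$. For $b\ll a$, the set $U$ is covered by the sets $U_J=\bigcap_{i\in J}U_i$, where $J$ runs over the finite sets with $b\le\bigvee_{i\in J}a_i$. Therefore
\[
 m(U)\,b\le\bigvee_J m(U_J)\,b\le\bigvee_i m(U_i)\,a_i,
\]
and taking the join over $b$ gives the same bound for $m(U)a$. So the right side of \eqref{sugeno} depends only on $f$. It preserves joins in $f$ and is natural in $A$, and thus defines an element of $D_RX$ which induces $m$.

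On a finite $T_0$ space, $m$ comes from the simple element $\sum_x m({\uparrow}x)\,\eta(x)$. Saturation now gives $M_R=D_R$. For $R=S$, the join-preserving maps $\op(X)\to S$ are the closed sets, and \eqref{kleisli} at $A=S$ is the monad structure of $H$~\cite[Sections~2.1--2.3]{FPR}.
\end{proof}

Test modules over $[0,\infty]$ are continuous d-cones, so the following classical results apply to them. Parts (a) and (b) are due to Kirch~\cite{Kirch}; see also~\cite[Section~IV-9]{CLD} and~\cite[Section~1]{GJ}. For (c), see~\cite[Lemma~6.12 and Corollary~9.3]{Keimel}.

\begin{thm}[Kirch, Tix, Keimel]\label{cones}
Let $A$ and $B$ be test modules over $[0,\infty]$.
\begin{enumerate}
\item The topology of $VA$ is the Scott topology.
\item Every continuous map $A\to B$ extends uniquely along $\delta$ to a continuous linear map $VA\to B$.
\item The continuous linear maps $A\to[0,\infty]$ separate points.
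\end{enumerate}
\end{thm}

\begin{prop}
We have $M_{[0,\infty]}=D_{[0,\infty]}\cong V$.
\end{prop}

\begin{proof}
Write $R=[0,\infty]$. Integration identifies $VX$ with the space of Scott-continuous linear maps $R^X\to R$, and the monad structure with \eqref{kleisli}~\cite[Sections~3.1--3.3]{FPR}. So $t\mapsto\pair{t}{-}_R$ is a morphism $D_R\to V$. It is injective by Theorem~\ref{cones}(c), and it remains to give a continuous section.

Let $e_A:VA\to A$ be the linear extension of the identity, and put $\pair{\nu}{f}_A=e_A(f_*\nu)$. This is continuous in $\nu$. It preserves directed joins in $f$, because $(\bigvee_i f_i)^{-1}(O)=\bigcup_if_i^{-1}(O)$ for a directed family and open $O$. The uniqueness in Theorem~\ref{cones}(b) gives $\varphi\circ e_A=e_B\circ\varphi_*$ for continuous linear $\varphi$, which is naturality. It also shows that $e_R$ is integration of the identity function, so that $\pair{\nu}{f}_R=\int f\,d\nu$.

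Finally let $\nu$ be a valuation on a finite $T_0$ space, and let $U$ be the largest open set of finite mass. On the open subsets of $U$, $\nu$ agrees with a linear combination of Dirac valuations at points of $U$, as does any bounded valuation on a finite $T_0$ space. Adding $\infty\delta_x$ for each $x\notin U$ gives $\nu$. Hence $\nu$ is simple, and $M_R=D_R$ by saturation.
\end{proof}

\subsection{Change of scalars is a morphism of monads}

An element $t\in M_R1$ is a natural family of continuous maps $t_A:A\to A$, which are additive by \eqref{additive}. The composite family $t_A\circ u_A$ is $u^\dagger t$. Thus $M_R1$ is a semiring under addition and composition. Evaluation $M_R1\times A\to A$ is continuous, since it is the strength followed by pairing with the projection $A\times1\to A$. It follows that $M_R1$ is a topological semiring. We have a continuous homomorphism
\[
 \gamma:R\longrightarrow M_R1,\qquad\gamma(r)_A(a)=ra.
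\]

\begin{lemma}\label{reflexive}
If the space $R$ is a continuous lattice, then $\gamma$ is an isomorphism of topological semirings.
\end{lemma}

\begin{proof}
Now $R$ is a test module, and naturality with respect to $r\mapsto ra$ gives $t_A(a)=t_R(1)\,a$. So $t\mapsto t_R(1)$ is a continuous inverse.
\end{proof}

\begin{thm}\label{scalars}
For all topological semirings $R$ and $Q$, the assignment $\alpha\mapsto\alpha_1\circ\gamma$ is a bijection between:
\begin{enumerate}
\item morphisms of monads $M_R\to M_Q$;
\item continuous semiring homomorphisms $R\to M_Q1$.
\end{enumerate}
All these morphisms of monads preserve the strength.
\end{thm}

\begin{proof}
Let $\alpha:M_R\to M_Q$ be a morphism. We first show that it is additive. By \eqref{additive} we have $M_Q\varnothing=\{0\}$, so $\alpha(0)=0$ at every space by naturality. Put $w=\eta(0)+\eta(1)\in M_R2$ and $u=\alpha(w)$. The map $k=(\eta(\bullet),0):2\to M_R1$ satisfies $k^\dagger w=\eta(\bullet)$. By \eqref{morph} we get $(\eta(\bullet),0)^\dagger u=\eta(\bullet)$, that is, $\pair{u}{(a,0)}=a$. Similarly $\pair{u}{(0,b)}=b$, and so $u=\eta(0)+\eta(1)$ by \eqref{additive}. Now \eqref{sum} shows that $\alpha$ preserves sums.

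Since $\alpha_1$ preserves the unit and Kleisli composition, $h=\alpha_1\circ\gamma$ is a continuous homomorphism. Regarding points as maps $1\to X$, we also obtain
\begin{equation}\label{onsimple}
 \alpha\Big(\sum_i r_i\eta(x_i)\Big)=\sum_i(x_i)_*h(r_i).
\end{equation}
By Lemma~\ref{generate}(b), $h$ determines $\alpha$.

Conversely, let $h:R\to M_Q1$ be a continuous homomorphism. The action $ra\coloneqq h(r)_A(a)$ makes every test module $A$ over $Q$ into a test module over $R$. Continuous $Q$-linear maps are $R$-linear by naturality of $h(r)$. We obtain a functor $\K_Q\to\K_R$, and by Proposition~\ref{monad} a morphism $\alpha:D_R\to D_Q$. It satisfies \eqref{onsimple}, whose right side lies in $M_QX$. By Lemma~\ref{generate}(a) it restricts to $M_R\to M_Q$, and $\alpha_1\circ\gamma=h$. The last assertion is part of Proposition~\ref{strength}.
\end{proof}

\begin{cor}
The assignment $R\mapsto M_R$ is a functor from topological semirings to strong monads on $\Top$, and sends commutative semirings to commutative monads. It is full and faithful on the semirings whose underlying spaces are continuous lattices. It sends the homomorphism $\sgn:[0,\infty]\to S$, with $\sgn(r)=1$ exactly when $r>0$, to $\supp:V\to H$.
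\end{cor}

\begin{proof}
For $h:R\to Q$, let $M_h$ correspond to $\gamma\circ h$. Identities and composites are preserved, by \eqref{onsimple} and uniqueness. Fullness and faithfulness follow from Lemma~\ref{reflexive}. Finally, regard $S$ as a $[0,\infty]$-module through $\sgn$. Then $\sgn$ is linear, and pairing $M_{\sgn}(\nu)$ with an open set $U$ gives $\pair{\nu}{\sgn\circ\one_U}_S=\sgn(\nu(U))$.
\end{proof}

The following example shows why we do not dualize into $R$ alone.

\begin{eg}\label{naive}
For a commutative topological semiring $R$ carried by a continuous lattice, let $W_RX$ be the space of Scott-continuous linear maps $R^X\to R$, with pointwise convergence and the monad structure \eqref{kleisli}. We exhibit a homomorphism $R\to Q$ of finite semirings of this kind for which there is no morphism of monads $W_R\to W_Q$ at all.

Let $R=\{0<1<2\}$, with arithmetic truncated at $2$. Let $A$ be the commutative monoid on generators $x,y$ in which $3x=2x$ and all sums containing $y$ twice are identified to one element $\top$. Order it by
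\[
 0<x<2x<y<x+y<2x+y<\top .
\]
Adding $x$ or $y$ is monotone, and $3a=2a$ for all $a$, so $A$ is a test module over $R$. Let $Q=R\times A$ with the product order and the multiplication $(r,a)(r',a')=(rr',ra'+r'a)$. Then $r\mapsto(r,0)$ is a continuous homomorphism.

For $a\le b$ in $R$ we have $a+b=a+a+b$. Hence $\eta(0)+\eta(1)=\eta(0)+\eta(0)+\eta(1)$ in $W_RS$. This equation fails in $W_QS$, as the function with values $(0,x)\le(0,y)$ shows. But a morphism $W_R\to W_Q$ would be additive, by the first paragraph of the proof of Theorem~\ref{scalars}.
\end{eg}

\begin{remark}
Lemma~\ref{reflexive} needs a hypothesis, for this or any other functorial construction that sends $S$ to $H$. Let $R$ consist of the finite subsets of $\mathbb N$ under union and Minkowski sum, with subbasic open sets $\{F:n\in F\}$. There is a continuous homomorphism $S\to R$. A morphism $H\to T$ makes $T(1)$ into an $H$-algebra, which has a greatest element, whereas $R$ has none. We do not know whether $M_R=D_R$ for every $R$; nothing above depends on this.
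\end{remark}

\section{The support as the only quotient}\label{secsupp}

Neumann~\cite{Neumann} showed that semilattices form the only proper nontrivial subvariety of the barycentric algebras; see also~\cite[Appendix~A]{KP}. In other words, the finite distribution monad on sets has the nonempty finite powerset monad as its only proper nontrivial quotient. On $\Top$ there is more to exclude. A morphism might be injective on finitely supported measures without being injective on all measures, and it might be injective while coarsening the topology.

That $H$-algebras give $V$-algebras is known from~\cite[Section~5.3]{FPR} and~\cite[Proposition~4.14]{GJ}. We start by identifying the algebras that arise in this way.

\subsection{Possibilistic algebras}

Throughout this section, $(N,K)$ is either $(V,H)$ or $(P,H_+)$. Algebras of all four monads are $T_0$, because the unit is injective on an algebra and identifies topologically indistinguishable points.

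We recall a fact due to Schalk~\cite{Schalk}; see~\cite[Section~2.4]{FPR}. \emph{If $a:KA\to A$ is continuous and $a\circ\sigma=\id$, then $a(C)=\bigvee C$, and $a$ is an algebra structure.} Indeed, $\sigma(x)\subseteq C\subseteq\sigma(u)$ for $x\in C$ and every upper bound $u$ of $C$, so $x\le a(C)\le u$. The algebra law holds because a set and its closure have the same upper bounds, and the join of a union is the join of the joins.

In an $N$-algebra $(A,e)$, put $x+_py=e((1-p)\delta_x+p\delta_y)$. This is jointly continuous in $x$ and $y$, and continuous in $p$ for the Euclidean topology of $[0,1]$. The algebra law gives
\begin{equation}\label{affine}
 e((1-p)\mu+p\nu)=e(\mu)+_pe(\nu).
\end{equation}

\begin{deph}[Possibilistic algebra]
An $N$-algebra is \emph{possibilistic} if $x+_py$ is independent of $p\in(0,1)$ for all $x$ and $y$.
\end{deph}

In that case, letting $p$ tend to $0$ and to $1$ shows that $x,y\le x+_{1/2}y$. If $x,y\le u$, then $x+_{1/2}y\le u+_{1/2}u=u$. So $x+_py$ is the join $x\vee y$ for $0<p<1$, and binary joins are jointly continuous. By \eqref{affine} and induction, $e$ sends a convex combination $\sum_ip_i\delta_{x_i}$ with positive weights to $\bigvee_ix_i$.

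\begin{thm}\label{algebras}
The functor $(A,a)\mapsto(A,a\circ\supp)$ is an isomorphism from the category of $K$-algebras onto the full subcategory of possibilistic $N$-algebras.
\end{thm}

For $N=P$ this says in particular that a possibilistic algebra has joins of all nonempty closed sets, including those that support no probability measure.

\begin{proof}
The functor clearly takes possibilistic values, and it is injective on objects since $a$ is always the join. We show that every possibilistic algebra $(A,e)$ is in its image, and that the functor is full.

Let $N=V$. By \eqref{affine}, $e(\nu)=e(0)\vee e(2\nu)=e(2\nu)$. The sequence $2^n\nu$ converges to $\infty\nu$, so $e(\infty\nu)\le e(\nu)$, and equality follows by monotonicity. For $C\in HA$ let $\iota(C)$ be the continuous valuation with value $\infty$ on the open sets that meet $C$, and $0$ on the others. Then $\iota:HA\to VA$ is a continuous section of $\supp$, and $\iota(\supp\nu)=\infty\nu$. So $a=e\circ\iota$ is continuous and satisfies $a\circ\supp=e$. In particular $a\circ\sigma=\id$, and $a$ is an $H$-algebra structure. Fullness follows from the surjectivity and naturality of $\supp$.

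Now let $N=P$. Call $s\in A$ a \emph{topological join} of a nonempty set $C\subseteq A$ if $s$ is an upper bound of $C$ and every open neighborhood of $s$ contains the join of a nonempty finite subset of $C$. Such an $s$ is the least upper bound of $C$.

\emph{Step 1: for continuous $j:Z\to A$ and $\mu\in PZ$, the point $s=e(j_*\mu)$ is a topological join of $j(\supp\mu)$.}

Let $z\in\supp\mu$. For an open $U\ni z$, let $\mu_U$ be $\mu$ conditioned on $U$. Conditioning on a Borel set of positive measure preserves $\tau$-smoothness. So either $\mu=\mu_U$, or $\mu$ is a proper convex combination of $\mu_U$ and another element of $PZ$. By \eqref{affine}, $e(j_*\mu_U)\le s$. As $U$ shrinks, $\mu_U$ converges to $\delta_z$. Since ${\downarrow}s$ is closed, $j(z)\le s$.

Let $O\ni s$ be open. By continuity there are open sets $U_1,\dots,U_n\subseteq Z$ such that $e(j_*\mu')\in O$ whenever $\mu'\in PZ$ agrees with $\mu$ on them. Consider the atoms of the Boolean algebra that they generate. Each atom of positive measure meets $\supp\mu$, because the support has full measure. Move the mass of each such atom to one of its points in $\supp\mu$. For the resulting $\mu'$, the point $e(j_*\mu')\in O$ is the join of a nonempty finite subset of $j(\supp\mu)$.

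\emph{Step 2: every nonempty $C\subseteq A$ has a topological join.}

For countable $C$, apply Step~1 to a measure of full support on the discrete space $C$. In general, let $\Sigma$ be the set of countable subsets of $C$, as a subspace of the Cantor cube $2^C$. Fix $c_0\in C$, and let $j(B)$ be the topological join of $B\cup\{c_0\}$ for $B\in\Sigma$. If $j(B)$ lies in an open set $O$, then so does $j(F)$ for some finite $F\subseteq B$, and hence so does $j(B')$ for every $B'\supseteq F$ in $\Sigma$. Thus $j:\Sigma\to A$ is continuous.

By Lemma~\ref{kakutani}, some element of $P\Sigma$ has support $\Sigma$. So $j(\Sigma)$ has a topological join $s$ by Step~1, and $s$ is an upper bound of $C$. Every open neighborhood of $s$ contains a point $j(B_1)\vee\dots\vee j(B_n)=j(B_1\cup\dots\cup B_n)$, and therefore contains the join of a nonempty finite subset of $C$.

\emph{Step 3: conclusion.}

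Suppose that $C\in H_+A$ and that $\bigvee C$ lies in an open set $O$. Then $x_1\vee\dots\vee x_n\in O$ for some $x_i\in C$. Choose open sets $U_i\ni x_i$ such that $y_1\vee\dots\vee y_n\in O$ whenever $y_i\in U_i$. Every closed set in $\bigcap_i\Hit(U_i)$ then has its join in $O$. So $\bigvee:H_+A\to A$ is continuous, and is an algebra structure. Step~1 with $j=\id$ gives $e=\bigvee\circ\supp$.

A morphism between possibilistic $P$-algebras is continuous and preserves binary joins. It therefore preserves topological joins, and is a morphism of $H_+$-algebras.
\end{proof}

\subsection{Morphisms at the two-point spaces}

Let $T$ be any monad on $\Top$. A morphism $\alpha:N\to T$ makes every $T$-algebra $(A,a)$ into an $N$-algebra $(A,a\circ\alpha_A)$. In particular $TX$ is $T_0$, and $\alpha_X$ is a morphism of $N$-algebras. The same applies to morphisms out of $K$.

We identify $P2$ with the Euclidean interval $[0,1]$, by letting $p$ stand for $(1-p)\delta_0+p\delta_1$.

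\begin{lemma}\label{segment}
For every morphism of monads $\alpha:P\to T$, the map $\alpha_2$ is either an embedding or constant on $(0,1)$.
\end{lemma}

\begin{proof}
Write $\alpha$ for $\alpha_2$, and suppose that it is not an embedding. Then the topology which it induces on $[0,1]$ is strictly coarser than the Euclidean one. So there are a point $x$, a Euclidean open neighborhood $W$ of $x$, and a net $(z_i)$ outside $W$ with $\alpha(z_i)\to\alpha(x)$. Passing to a subnet, we have $z_i\to z\ne x$. Put $d=(x-z)/2$. By joint continuity of $+_{1/2}$ on $T(2)$,
\[
 \alpha(\tfrac12)=\alpha(z_i)+_{1/2}\alpha(1-z_i)\;\longrightarrow\;
 \alpha(x)+_{1/2}\alpha(1-z)=\alpha(\tfrac12+d).
\]
The net on the left is constant, so $\alpha(\frac12+d)\le\alpha(\frac12)$.

Every affine map $\ell:[0,1]\to[0,1]$ is the Kleisli extension of a map $2\to P2$. By \eqref{morph}, we get $\alpha(\ell(\frac12+d))\le\alpha(\ell(\frac12))$. Given $p,q\in[\varepsilon,1-\varepsilon]$ with $|p-q|\le2\varepsilon|d|$, we may take
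\[
 \ell(r)=p+\frac{q-p}{d}\Big(r-\frac12\Big),
\]
and conclude that $\alpha(q)\le\alpha(p)$. By symmetry and the $T_0$ property, $\alpha(p)=\alpha(q)$. Hence $\alpha$ is locally constant on $(0,1)$, and therefore constant there.
\end{proof}

\begin{lemma}\label{Hsimple}
Let $\beta:K\to T$ be a morphism of monads. Then every $\beta_X$ is an embedding, or every $TX$ has at most one point.
\end{lemma}

\begin{proof}
Suppose that $\eta(0)=\eta(1)$ in $TS$. Points $x\le y$ of $TX$ define a continuous map $S\to TX$, which factors through $\eta:S\to TS$. Hence $x=y$. Being a $K$-algebra, $TX$ has binary joins, so it has at most one point.

Otherwise $\eta(0)<\eta(1)$, and some open $O\subseteq TS$ contains $\eta(1)$ but not $\eta(0)$. The only closed set in $\beta_S^{-1}(O)$ is then $S$ itself. Let $\chi:X\to S$ be the characteristic map of an open set $U$. By naturality, $\beta_X^{-1}((T\chi)^{-1}(O))=\Hit(U)$. So $\beta_X$ induces the topology of the $T_0$ space $KX$, and is an embedding.
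\end{proof}

\subsection{The classification}

Complete regularity is understood without the $T_0$ axiom.

\begin{thm}\label{main}
Let $(N,K)$ be $(V,H)$ or $(P,H_+)$, let $T$ be any monad on $\Top$, and let $\alpha:N\to T$ be a morphism of monads. Then exactly one of the following holds.
\begin{enumerate}
\item The map $\alpha_X$ is an embedding for every space $X$ if $N=V$, and for every completely regular space $X$ if $N=P$.
\item We have $\alpha=\beta\circ\supp$ for a unique morphism of monads $\beta:K\to T$, and $\beta_X$ is an embedding for every space $X$.
\item Every $TX$ has at most one point.
\end{enumerate}
\end{thm}

\begin{proof}
On $P2\subseteq N2$, the map $\alpha_2$ takes infinitely many values in case (a), three in case (b), and one in case (c). So the cases exclude each other. Apply Lemma~\ref{segment} to the restriction of $\alpha$ to $P$.

Suppose first that $\alpha_2$ is constant on $(0,1)$. In a $T$-algebra $(A,a)$, the point $x+_py$ is the image of $\alpha_2(p)$ under $a\circ T(x,y):T(2)\to A$. Thus the functor from $T$-algebras to $N$-algebras takes possibilistic values. By Theorem~\ref{algebras} it factors uniquely through the category of $K$-algebras. Morphisms of monads correspond bijectively and contravariantly to functors between the categories of algebras that commute with the forgetful functors~\cite[Section~3.6]{BW}. Hence $\alpha=\beta\circ\supp$ for a unique $\beta$, and Lemma~\ref{Hsimple} gives (b) or (c).

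Suppose now that $\alpha_2$ is an embedding on $P2$. Let $\mathcal T_X$ be the topology that $\alpha_X$ induces on $NX$. Since $NX$ is $T_0$, the map $\alpha_X$ is an embedding as soon as $\mathcal T_X$ contains the sets $\{\nu:\nu(U)>r\}$ for $U$ open and $0<r<\infty$. By \eqref{morph}, every Kleisli extension $k^\dagger:NX\to NY$ is continuous from $\mathcal T_X$ to $\mathcal T_Y$.

Let $N=P$. The Kleisli extension of a continuous $f:X\to[0,1]=P2$ is $\mu\mapsto\int f\,d\mu$, so this function is continuous from $\mathcal T_X$ to the Euclidean topology. If $X$ is completely regular, then $\one_U$ is a directed join of such maps $f$. Hence $\mu\mapsto\mu(U)$ is a supremum of $\mathcal T_X$-continuous functions, which proves (a).

Let $N=V$, and identify $V1$ with $[0,\infty]$. Assume that $\alpha_1(1)=\alpha_1(2)$. By naturality, the map $k(x)=2\delta_x$ then satisfies $\alpha\circ k=\eta$, so $\alpha(2\nu)=\alpha(k^\dagger\nu)=\alpha(\nu)$ for all $\nu$. The measures $\nu=\frac12\delta_0+\frac12\delta_1$ and $\nu'=\frac14\delta_0+\frac34\delta_1$ satisfy $\nu\le2\nu'$ and $\nu'\le2\nu$. This gives $\alpha(\nu)=\alpha(\nu')$, contrary to injectivity on $P2$.

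Therefore $\alpha_1(1)<\alpha_1(2)$, and $\mathcal T_1$ contains an interval $(c,\infty]$ with $1\le c<2$. Its preimage under the Kleisli extension of $\frac cr\one_U:X\to V1$ is $\{\nu:\nu(U)>r\}$. This proves (a).
\end{proof}

\subsection{Consequences for quotients and algebras}

By a \emph{quotient} of a monad we mean a morphism out of it with surjective components. The target need not carry the quotient topologies.

\begin{cor}
Up to isomorphism, $V$ has exactly three quotients: the identity, the support $V\to H$, and the morphism to the terminal monad. The support is the only morphism of monads $V\to H$, and the only one $P\to H$.
\end{cor}

\begin{proof}
The support $VX\to HX$ is surjective, and surjective embeddings are homeomorphisms. This gives the first claim. A morphism $N\to H$ falls under case (b), as $H2$ is finite with more than one point. The $K$-algebra structure that $\beta$ induces on $HX$ must be the join, so $\beta(C)=\bigvee_{x\in C}\sigma(x)=C$.
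\end{proof}

For a space $A$, let $T_AX$ be the product of copies of $A$ indexed by the continuous maps $f:X\to A$. Formulas \eqref{kleisli} make $T_A$ into a monad. An $N$-algebra structure $e$ on $A$ gives a morphism
\[
 \alpha^A:N\longrightarrow T_A,\qquad\alpha^A(\nu)=(e(f_*\nu))_f .
\]
It is constant on $(0,1)\subseteq N2$ exactly when $A$ is possibilistic, and otherwise falls under case (a). We obtain the following.

\begin{cor}
If a $V$-algebra $(A,e)$ does not come from an $H$-algebra, then for every space $X$ the maps $\nu\mapsto e(f_*\nu)$, for continuous $f:X\to A$, separate the points of $VX$ and generate its topology.
\end{cor}

For $P$, case (a) cannot be improved, and it cannot be refined into a set of possibilities. The \emph{kernel} of a morphism is the family of equivalence relations induced by its components.

\begin{prop}\hfill
\begin{enumerate}
\item A morphism $\alpha:P\to T$ is an embedding at every space if and only if $\alpha_S$ is injective.
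\item Some morphism out of $P$ is an embedding exactly at the completely regular spaces.
\item No set of morphisms out of $P$ realizes all the kernels that occur in case \textup{(a)} of Theorem~\ref{main}.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The space $PS$ is $[0,1]$ with the upper topology. If $\alpha_S$ is injective, then $\alpha_S(\frac13)<\alpha_S(\frac23)$, so $\mathcal T_S$ contains some $(c,1]$ with $0<c<1$. Given $0<r<1$, choose a strictly increasing affine $\ell:[0,1]\to[0,1]$ with $\ell(r)=c$. The preimage of $(c,1]$ under the Kleisli extension of $\ell\circ\one_U:X\to PS$ is $\{\mu:\mu(U)>r\}$. So $\alpha_X$ is an embedding. The converse is trivial.

(b) The free algebra $A=P2=[0,1]$ is not possibilistic, so $\alpha^A_X$ is an embedding for completely regular $X$. Conversely, $\delta:X\to PX$ induces the topology of $X$. If $\alpha^A_X$ is an embedding, this topology is therefore generated by the continuous maps to $[0,1]$.

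(c) A $P$-algebra that is $T_1$ and has more than one point lacks binary joins, so it is not possibilistic. Let $(A_i)$ be a set of such algebras. By a theorem of Herrlich~\cite{Herrlich}, for every $T_1$ space $Y$ there is a regular $T_1$ space $X$ with more than one point such that all continuous maps $X\to Y$ are constant. Take $Y=\prod_iA_i$. Then every $\alpha^{A_i}_X$ is constant, whereas $\alpha^{PX}_X$ is injective, as the coordinate $f=\delta$ shows.

It remains to see that the algebra $PX$ is again $T_1$. Let $\mu\le\nu$ in $PX$, and let $U,W$ be open with $\cl W\subseteq U$. Then $\nu(W)\le\nu(\cl W)\le\mu(\cl W)\le\mu(U)$. By regularity these sets $W$ form a directed cover of $U$, so $\nu(U)\le\mu(U)$ and $\mu=\nu$.
\end{proof}

\appendix

\section{Independence of the cardinal bound}

Fix a topological semiring $R$, let $\lambda=\max(|R|,\aleph_0)$, and let $2^\lambda\le\kappa\le\kappa'$. We write $\K,D,M$ for the objects of Section~\ref{secsemi} defined with $\kappa$, and $\K',D',M'$ for those defined with $\kappa'$. Restriction $D'\to D$ preserves simple elements, so it maps $M'$ into $M$.

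\begin{prop}\label{kappa}
The restriction $M'\to M$ is an isomorphism of monads.
\end{prop}

The proof approximates large test modules by small ones, in the manner of the L\"owenheim--Skolem theorem. The comparison maps will only be \emph{sublinear}, meaning that $\varphi(0)\le0$, $\varphi(a+b)\le\varphi(a)+\varphi(b)$ and $\varphi(ra)\le r\varphi(a)$. So we first need a form of Jensen's inequality.

\begin{lemma}\label{jensen}
Let $A,B\in\K$ and let $\varphi:A\to B$ be continuous and sublinear. Then $\varphi(\pair{t}{f}_A)\le\pair{t}{\varphi\circ f}_B$ for all $t\in MX$ and $f\in A^X$.
\end{lemma}

\begin{proof}
Consider the elements of $D$ that satisfy the inequality for all $f$. They include the simple ones. They form a submonad, by applying the inequality twice in \eqref{kleisli}. This submonad is saturated by Lemma~\ref{step}, since both sides preserve directed joins in $f$.
\end{proof}

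A \emph{fragment} $\Phi$ consists of at most $\lambda$ objects of $\K'$, at most $\lambda$ continuous maps between them, not necessarily linear, and for each of these objects $A$ a set $\Phi(A)\subseteq A$ of at most $\lambda$ points, subject to three conditions.
\begin{enumerate}[label=(\roman*)]
\item The objects are closed under finite products. The maps include the identities, the projections, and the module operations $0$, $+$ and $a\mapsto ra$ for $r\in R$. They are closed under composition and tupling.
\item The chosen points are closed under finite joins and under the maps of $\Phi$, and $\Phi(A\times B)=\Phi(A)\times\Phi(B)$.
\item If $\varphi:A\to B$ is in $\Phi$, $a\in\Phi(A)$, $b\in\Phi(B)$ and $b\ll\varphi(a)$, then there is $a'\in\Phi(A)$ with $a'\ll a$ and $b\ll\varphi(a')$.
\end{enumerate}
A witness for (iii) always exists in $A$, by continuity of $\varphi$. Closing up in countably many steps, we see that any $\lambda$ objects, maps and points lie in a fragment. In particular, fragments are directed under inclusion. For $A$ in $\Phi$ and $a\in A$, put
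\[
 I(a)=\{b\in\Phi(A): b\ll b'\le a\text{ for some }b'\in\Phi(A)\},\qquad
 \pi_\Phi(a)=\bigvee I(a).
\]
Let $A_\Phi\subseteq A$ be the image of $\pi_\Phi$. For $\varphi:A\to B$ in $\Phi$, let $\varphi_\Phi:A_\Phi\to B_\Phi$ be the restriction of $\pi_\Phi\circ\varphi$.

\begin{lemma}\label{fragment}\hfill
\begin{enumerate}
\item The maps $\pi_\Phi$ are continuous and idempotent. They increase with $\Phi$, and their join is the identity.
\item The assignment $\varphi\mapsto\varphi_\Phi$ is a functor that preserves finite products.
\item With the operations $\pi_\Phi(0)$, $\pi_\Phi(a+b)$ and $\pi_\Phi(ra)$, the space $A_\Phi$ is an object of $\K$. If $\varphi$ is linear, then so is $\varphi_\Phi$.
\item For $\Phi\subseteq\Psi$ we have $A_\Phi\subseteq A_\Psi$, and the inclusion is sublinear.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\pi=\pi_\Phi$.

(a) The set $I(a)$ is directed by (ii), and $\pi(a)\le a$. By (iii) for the identity map, each $b\in I(a)$ satisfies $b\ll b''\ll a$ for some $b''\in I(a)$. It follows that $I$ sends directed joins to unions and that $I(\pi a)=I(a)$. So $\pi$ is continuous and idempotent. Monotonicity in $\Phi$ is clear. If $b\ll a$ and both points lie in $\Phi$, then $b\le\pi(a)$, which gives the last claim.

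(b) On a product, $I(a,b)=I(a)\times I(b)$, so $\pi$ acts componentwise. Identities and projections are then preserved. For composition we need $\pi\varphi\pi\psi\pi=\pi\varphi\psi\pi$ for $\psi:A\to B$ and $\varphi:B\to C$ in $\Phi$. The inequality $\le$ is clear. Conversely, let $c\in I(\varphi\psi\pi a)$, and choose $c'\in\Phi(C)$ with $c\ll c'\ll\varphi\psi\pi a$. By continuity, $c'\ll\varphi\psi a_0$ for some $a_0\in I(a)$. The point $\psi a_0$ lies in $\Phi(B)$, so (iii) gives $b\in\Phi(B)$ with $b\ll\psi a_0$ and $c'\ll\varphi b$. Since $\psi a_0\le\psi\pi a$, we have $b\le\pi\psi\pi a$. Thus $c\ll c'\le\varphi\pi\psi\pi a$, and $c\in I(\varphi\pi\psi\pi a)$.

(c) As a retract of $A$, the space $A_\Phi$ is a continuous lattice, and it has at most $2^\lambda$ points. The module laws and linearity are equations between maps in $\Phi$, so they are preserved by (b). The operations are jointly continuous, also in $r$, because $\pi$ is continuous.

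(d) This follows from $\pi_\Phi\le\pi_\Psi\le\id$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{kappa}]
For $t\in MX$, $A\in\K'$ and $f\in A^X$, define
\[
 \pair{\theta t}{f}_A\coloneqq\bigvee_\Phi\pair{t}{\pi_\Phi f}_{A_\Phi}.
\]
Here and below, joins are taken in the large module, over the fragments containing the objects and maps of $\K'$ involved. The terms increase with $\Phi$, by Lemmas~\ref{jensen} and~\ref{fragment}(d). The expression is continuous in $t$ and preserves directed joins in $f$.

A join over pairs of fragments, of terms that increase with each, can be computed along the diagonal. For $\varphi:A\to B$ in $\K'$, this gives
\begin{align*}
 \varphi(\pair{\theta t}{f}_A)
 &=\bigvee_{\Phi,\Psi}\pi_\Psi\varphi(\pair{t}{\pi_\Phi f}_{A_\Phi})
  =\bigvee_\Phi\varphi_\Phi(\pair{t}{\pi_\Phi f}_{A_\Phi})\\
 &=\bigvee_\Phi\pair{t}{\pi_\Phi\varphi\pi_\Phi f}_{B_\Phi}
  =\bigvee_{\Phi,\Psi}\pair{t}{\pi_\Phi\varphi\pi_\Psi f}_{B_\Phi}
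  =\pair{\theta t}{\varphi f}_B .
\end{align*}
So $\theta$ is a continuous map $MX\to D'X$.

Let $t=\sum_ir_i\eta(x_i)$, and let $w:A^n\to A$ be the operation $\sum_ir_ia_i$. The corresponding operation of $A_\Phi$ is $w_\Phi$, by Lemma~\ref{fragment}(b). Hence
\[
 \pair{\theta t}{f}=\bigvee_\Phi\pi_\Phi w(\pi_\Phi f(x_1),\dots,\pi_\Phi f(x_n))=\sum_ir_if(x_i).
\]
Thus $\theta$ preserves simple elements, and in particular the unit. For continuous $k:X\to MY$, any $t\in MX$ and $f\in A^Y$, the diagonal argument gives
\begin{align*}
 \pair{(\theta\circ k)^\dagger\theta t}{f}
 &=\bigvee_{\Phi,\Psi}\pair{t}{x\mapsto\pi_\Phi\pair{k(x)}{\pi_\Psi f}_{A_\Psi}}_{A_\Phi}\\
 &=\bigvee_\Phi\pair{k^\dagger t}{\pi_\Phi f}_{A_\Phi}
 =\pair{\theta k^\dagger t}{f}.
\end{align*}
So $\theta:M\to D'$ is a morphism of monads. By Lemma~\ref{generate} it takes values in $M'$, and both of its composites with the restriction are identities.
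\end{proof}

\section{A measure on the countable subsets of a set}

The following is a consequence of Kakutani's theorem on the completion regularity of product measures~\cite{Kakutani}. We include the standard argument.

\begin{lemma}\label{kakutani}
For every set $C$, the subspace $\Sigma\subseteq2^C$ of countable subsets carries a $\tau$-smooth Borel probability measure with support $\Sigma$.
\end{lemma}

\begin{proof}
Let $m$ be the Haar measure of the compact group $2^C$. It is Radon, hence $\tau$-smooth, and it is positive on nonempty open sets.

We claim that every compact $L$ with $m(L)>0$ meets $\Sigma$. The complement of $L$ is a directed union of clopen sets. So there is a countable intersection $L'\supseteq L$ of clopen sets with $m(L'\setminus L)=0$. Membership in $L'$ depends only on a countable set $J$ of coordinates. The restricted measure $m|_L=m|_{L'}$ is therefore invariant under translation by elements that vanish on $J$. So is its support, which is a nonempty subset of $L$. This support thus contains a point that vanishes outside $J$, proving the claim.

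By inner regularity, Borel sets disjoint from $\Sigma$ are null. Hence $\mu(B\cap\Sigma)\coloneqq m(B)$ defines a Borel probability measure on $\Sigma$, positive on nonempty open sets. Given a directed family of open subsets of $\Sigma$, the largest open subsets of $2^C$ with these traces again form a directed family. So $\mu$ inherits $\tau$-smoothness from $m$.
\end{proof}

\end{document}
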